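# A short construction of Pál's rigid analytic regulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Pál's theorem on the existence and uniqueness of the rigid analytic regulator. Its main estimate is obtained by multiplying the values of a rational function over the roots of $T^N-r^N$. We also give short proofs of the invariance theorem and of the construction of the regulator on the $K_2$ of Mumford curves.

## 1. Introduction

**Motivation 1.1.** Let $D$ be an open disk in the projective line over a complete, algebraically closed non-archimedean field. For rational functions $f$ and $g$, let $\{f,g\}_D$ be the product of their tame symbols at the points of $D$. Pál proved in [10] that this pairing extends by continuity to invertible holomorphic functions on any connected rational subdomain having $D$ as a boundary component. This is Theorem 2.2 below, and his regulator for Mumford curves is assembled from it. The difficulty lies in one estimate: if $f$ is within $\epsilon$ of $1$, then so is $\{f,g\}_D$, whatever $g$ is.

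In [10] the estimate comes from a factorization of $f$ with one factor for each boundary component, every factor obeying the same bound as $f$. The factorization is proved with generalized Laurent expansions and an induction on the configuration of the boundary, and is then combined with Weil's reciprocity law.

For discretely valued fields the corresponding result is due to Kato [6]. The explicit proof given by Liu ([7], Section 3.2) uses Kato's decomposition of the unit filtration of $K_2$. The closely related Contou-Carrère symbol was treated by Anderson and Pablos Romo [1] with determinant groupoids, and the three symbols are compared in [11]. Besser and Raskind [3] take the construction from [10].

We work with a single disk and factor nothing but polynomials. One reduces at once to the case where $g$ is a coordinate of $D$. The product of the values of $f$ at the roots of $T^N-r^N$, where $|r|$ is slightly less than $1$, is then $\{f,g\}_D^N$ up to a factor tending to $1$. So all high powers of $\{f,g\}_D$ are within $\epsilon$ of $1$, and hence so is the quotient of two consecutive ones.

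Three ideas are borrowed. Averaging over roots of unity is Shnirelman's integral, which Besser and Deninger [2] applied to $\log f$ to obtain a $p$-adic Jensen formula. Comparing $N$ with $N+1$ lets us avoid both the logarithm and the division by $N$, so that the argument gives the exact bound in every characteristic. Extending the symbol to a field complete for the Gauss norm is Kato's idea. Pál also does this in Proposition 3.2 of [11], using circles near the edge of $D$, but as a consequence of Theorem 2.2. Finally, Lemma 3.3 is an easy case of the computation by Milnor and Tate of $K_2$ of a rational function field ([8], §2).

**Contents 1.2.** Chapter 2 contains the whole proof of the main theorem. Chapter 3 treats meromorphic functions and proves the invariance theorem (Theorems 3.2 and 3.11 of [10]). Here we need neither to approximate the holomorphic map nor to count its fibres. Chapter 4 determines the absolute value and the field of definition of the regulator, and Chapter 5 constructs it for Mumford curves. We do not revisit the reformulation in terms of measures or the application to Drinfeld's upper half plane given in [10].

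**Notation 1.3.** Throughout, $\mathbb C$ is an algebraically closed field of any characteristic, complete for a non-trivial ultrametric absolute value. (For the trivial absolute value all holomorphic functions below are rational, and Theorem 2.2 is immediate.) For $0<\epsilon<1$ the set $U_\epsilon=\{c\in\mathbb C:|c-1|\le\epsilon\}$ is an open and closed subgroup of $\mathbb C^*$. We write $\mathbb P^1$ for $\mathbb P^1(\mathbb C)$ and $F$ for its field of rational functions.

A *symbol* on a field $M$ is a bimultiplicative map $\sigma:M^*\times M^*\to\mathbb C^*$ with $\sigma(f,1-f)=1$ for $f\ne0,1$. Equivalently it is a homomorphism from $K_2(M)$, whose generators we write $f\otimes g$. Every symbol satisfies $\sigma(f,-f)=1$ and $\sigma(f,g)\sigma(g,f)=1$. The basic example is the tame symbol at a point $x$:
$$\{f,g\}_x=(-1)^{mn}\,(f^n/g^m)(x),\qquad m=\operatorname{ord}_xf,\quad n=\operatorname{ord}_xg.$$
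For these facts see [8], §§1–2.

## 2. The regulator of a connected rational subdomain

**Notation 2.1.** An *open disk* is a set $D=\{x\in\mathbb P^1:|z(x)|<1\}$, where $z\in F$ has degree one. Any such $z$ is called a *coordinate* of $D$. Closed disks are defined by $|z(x)|\le1$ instead. Recall that a disk which misses the pole of a function $z$ of degree one is an ordinary ball in the variable $z$.

A *connected rational subdomain* is a non-empty set $U\subseteq\mathbb P^1$ whose complement is the union of a finite set $\partial U$ of disjoint open disks. Let $\mathcal R(U)$ be the algebra of rational functions without poles in $U$. Its completion for the supremum norm $\|\cdot\|$ is the algebra $\mathcal O(U)$ of holomorphic functions. Their unit groups are $\mathcal R^*(U)$ and $\mathcal O^*(U)$.

**Theorem 2.2 (Pál).** *Let $U$ be a connected rational subdomain and let $D\in\partial U$. Exactly one map $\{\cdot,\cdot\}_D:\mathcal O^*(U)\times\mathcal O^*(U)\to\mathbb C^*$ satisfies the following conditions:*

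*(i) $\{f,g\}_D=\prod_{x\in D}\{f,g\}_x$ for $f,g\in\mathcal R^*(U)$;*

*(ii) it is multiplicative in each variable;*

*(iii) $\{f,g\}_D\{g,f\}_D=1$;*

*(iv) $\{f,1-f\}_D=1$ whenever $f,1-f\in\mathcal O^*(U)$;*

*(v) $\{f,g\}_D\in U_\epsilon$ whenever $\|f-1\|\le\epsilon<1$ and $g\in\mathcal O^*(U)$.*

**Definition 2.3.** Fix an open disk $D$. For all $f,g\in F^*$ put
$$\{f,g\}_D=\prod_{x\in D}\{f,g\}_x,\qquad \deg_Df=\sum_{x\in D}\operatorname{ord}_xf.$$
The first formula defines a symbol on $F$, and $\{\lambda,f\}_D=\lambda^{\deg_Df}$ for $\lambda\in\mathbb C^*$.

Let $z$ be a coordinate of $D$. Splitting the numerator and denominator of $f\in F^*$ into linear factors gives
$$f=c\,z^n\prod_i\Big(1-\frac{a_i}z\Big)^{k_i}\prod_j\Big(1-\frac z{b_j}\Big)^{l_j},\qquad 0<|a_i|<1\le|b_j|,\tag{1}$$
with $c\in\mathbb C^*$, integer exponents, and $n=\deg_Df$.

We say that a statement holds *near the edge* of $D$ if it holds at all points of $D$ outside some closed disk contained in $D$. In any coordinate $z$ this means that it holds on $\rho<|z|<1$ for some $\rho<1$. Near the edge every bracket in (1) has absolute value $1$, so there
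$$|f(x)|=|c|\,|z(x)|^n.\tag{2}$$
Hence $|f(x)|$ has the limit $|f|_D=|c|$ as $x$ approaches the edge, and this limit does not depend on the coordinate. Put $|0|_D=0$. Being a limit of pointwise absolute values, $|\cdot|_D$ is an ultrametric absolute value on $F$. It is the Gauss norm in $z$. We denote the completed field by $F_D$.

**Lemma 2.4.** *(i) The group $F^*$ is generated by $\mathbb C^*$ and the coordinates of $D$.*

*(ii) If $f$ is written as in (1), then $\{f,z\}_D=(-1)^nc$.*

**Proof.** If $z$ is a coordinate, then so are $z-a$ for $|a|<1$ and $z/(1-z/b)$ for $|b|\ge1$. Indeed, these substitutions map the open unit ball into itself, and their inverses have the same form. Now (i) follows from (1).

For (ii), note that $\{c,z\}_D=c$ and $\{z,z\}_D=\{-1,z\}_D=-1$. Let $u$ be one of the brackets in (1). It pairs trivially with constants, because $\deg_Du=0$. It also pairs trivially with $1-u$, which is a constant multiple of $z^{\pm1}$. Therefore $\{u,z\}_D=1$. $\square$

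**Proposition 2.5.** *Let $f,g\in F^*$ and suppose that $|f-1|_D<1$. Then $\deg_Df=0$ and*
$$|\{f,g\}_D-1|\le|f-1|_D.$$

**Proof.** Take any $\epsilon$ with $|f-1|_D<\epsilon<1$. Near the edge of $D$ the values of $f$ lie in $U_\epsilon$. In particular they have absolute value $1$, so $\deg_Df=0$ by (2).

It remains to show that $\{f,g\}_D\in U_\epsilon$. As $U_\epsilon$ is a group, we may assume by Lemma 2.4(i) that $g$ is a constant or a coordinate. If $g$ is constant, then $\{f,g\}_D=g^{-\deg_Df}=1$.

Let $g=z$ be a coordinate, and use it to identify $D$ with the open unit ball. Write $f$ as in (1). Then $n=0$ and $\{f,z\}_D=c$. Choose $r\in\mathbb C^*$ with $|r|<1$ such that $|a_i|<|r|$ for all $i$ and $f$ maps the circle $|z|=|r|$ into $U_\epsilon$. For $N\ge1$ write
$$T^N-r^N=(T-x_1)\cdots(T-x_N),$$
where repeated roots are allowed. Substituting $T=a_i$, $T=0$ and $T=b_j$ in this identity, we find
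$$\prod_{s=1}^Nf(x_s)=c^N\prod_i\Big(1-\Big(\frac{a_i}r\Big)^N\Big)^{k_i}\prod_j\Big(1-\Big(\frac r{b_j}\Big)^N\Big)^{l_j}.$$
The left side lies in $U_\epsilon$, because $|x_s|=|r|$. Each bracket on the right lies in $U_\epsilon$ for large $N$, because $|a_i|<|r|<|b_j|$. Hence $c^N\in U_\epsilon$ for all large $N$, and so $c=c^{N+1}/c^N\in U_\epsilon$. $\square$

**Corollary 2.6.** *The maps $\{\cdot,\cdot\}_D$ and $\deg_D$ extend to a continuous symbol on $F_D$ and a locally constant homomorphism $F_D^*\to\mathbb Z$. Proposition 2.5 and the identity $\{\lambda,f\}_D=\lambda^{\deg_Df}$ hold for all $f,g\in F_D^*$.*

**Proof.** Suppose that $f,f',g,g'\in F^*$, and that $|f/f'-1|_D$ and $|g/g'-1|_D$ are at most $\epsilon<1$. By Proposition 2.5 we have $\deg_Df=\deg_Df'$ and
$$\frac{\{f,g\}_D}{\{f',g'\}_D}=\frac{\{f/f',g\}_D}{\{g/g',f'\}_D}\in U_\epsilon.\tag{3}$$
So if sequences $f_m,g_m\in F^*$ converge in $F_D^*$, then $\deg_Df_m$ is eventually constant, and $\{f_m,g_m\}_D$ is a Cauchy sequence of eventually constant absolute value. The limits lie in $\mathbb Z$ and $\mathbb C^*$, and for the same reason they depend only on $\lim f_m$ and $\lim g_m$. Bimultiplicativity, the Steinberg relation, the stated identity and the estimate all pass to the limit. Then (3) holds on $F_D^*$, which gives continuity. $\square$

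**Lemma 2.7.** *If $D\in\partial U$, then $|f|_D\le\|f\|$ for every $f\in\mathcal R(U)$.*

**Proof.** Choose a coordinate $z$ of $D$ whose pole lies in $U$. This can be arranged by a substitution $z/(1-z/b)$. Every other disk in $\partial U$ is then a ball $|z-a|<\rho$, and $\rho\le|a|$ because it misses $z=0$. Such a ball meets at most one residue class of the circle $|z|=1$. The residue field of $\mathbb C$ is infinite. So, given $f\ne0$ written as in (1), there is an $x\in U$ with $|z(x)|=1$ and $|z(x)-b_j|\ge1$ for all $j$. Every bracket in (1) has absolute value $1$ at $x$, so $|f|_D=|c|=|f(x)|\le\|f\|$. $\square$

**Proof of Theorem 2.2.** By Lemma 2.7 the inclusion $\mathcal R(U)\subset F$ extends to a ring homomorphism
$$\iota_D:\mathcal O(U)\to F_D\qquad\text{with}\qquad|\iota_Df|_D\le\|f\|.$$
It takes units to non-zero elements. By Corollary 2.6 the pairing $\{\iota_Df,\iota_Dg\}_D$ satisfies (i)–(v).

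Conversely, a pairing satisfying (ii), (iii) and (v) is continuous, by the computation (3). The group $\mathcal R^*(U)$ is dense in $\mathcal O^*(U)$, since an element $f'\in\mathcal R(U)$ with $\|f'/f-1\|<1$ for some unit $f$ has no zero in $U$. So (i) determines the pairing. $\square$

## 3. Reciprocity and invariance

**Definition 3.1.** Let $\mathcal M(U)$ be the field of meromorphic functions on $U$. It is the fraction field of $\mathcal O(U)$, except that $\mathcal M(\mathbb P^1)=F$. We use the standard fact that every non-zero element of $\mathcal O(U)$ is the product of an element of $\mathcal R(U)$ and a unit ([4], Chapter 2). Thus
$$\mathcal M(U)^*=F^*\cdot\mathcal O^*(U).\tag{4}$$
It also follows that $\iota_D$ is injective, so it extends to an embedding $\mathcal M(U)\to F_D$. For each $D\in\partial U$ we obtain homomorphisms
$$\{\cdot\}_D:K_2(\mathcal M(U))\to\mathbb C^*,\qquad\deg_D:\mathcal M(U)^*\to\mathbb Z.$$
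The first extends the pairing of Theorem 2.2. Let $K_2(U)$ consist of those $k\in K_2(\mathcal M(U))$ whose tame symbol $\{k\}_x$ is $1$ at every $x\in U$.

**Theorem 3.2.** *Let $k\in K_2(\mathcal M(U))$.*

*(i) If $Y\subseteq U$ is a connected rational subdomain and $D\in\partial Y\cap\partial U$, then $\{k|_Y\}_D=\{k\}_D$.*

*(ii) We have $\prod_{x\in U}\{k\}_x\cdot\prod_{D\in\partial U}\{k\}_D=1$. In particular $\prod_{D\in\partial U}\{k\}_D=1$ for $k\in K_2(U)$.*

By (i), our $\{k\}_D$ agrees with that of [10], which is defined by shrinking $U$ until the functions in a presentation of $k$ become units. The two lemmas below serve both for this theorem and for the invariance theorem.

**Lemma 3.3.** *Write $F=\mathbb C(w)$ and $\mathbb P^1=\mathbb C\cup\{\infty\}$. Let $d:F^*/\mathbb C^*\to\mathbb Z$ be a homomorphism, and let $\sigma$ be a symbol on $F$ such that $\sigma(\lambda,f)=\lambda^{d(f)}$ for all $\lambda\in\mathbb C^*$ and $f\in F^*$. Then*
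$$\sigma(f,g)=\prod_{y\in\mathbb C}\{f,g\}_y^{\,d(w-y)}.$$

**Proof.** The quotient $\tau$ of the two sides is a symbol. It is trivial on the pairs $(\lambda,\mu)$ and $(\lambda,w-a)$ with $\lambda,\mu\in\mathbb C^*$, hence whenever one argument is constant. So we may rescale its arguments freely. This gives $\tau(w-a,w-a)=\tau(w-a,a-w)=1$, and for $a\ne b$ it gives
$$\tau(w-a,w-b)=\tau\Big(\frac{w-a}{b-a},\,1-\frac{w-a}{b-a}\Big)=1.$$
The constants and the functions $w-a$ generate $F^*$, so $\tau=1$. $\square$

**Lemma 3.4.** *For $f,g\in\mathcal M(U)^*$ there are sequences $f_m,g_m\in F^*$ such that $f_m/f$ and $g_m/g$ lie in $\mathcal O^*(U)$ and tend to $1$. For such sequences*
$$\{f_m,g_m\}_D\to\{f,g\}_D\quad(D\in\partial U),\qquad\{f_m,g_m\}_x\to\{f,g\}_x\quad(x\in U),$$
*and all these tame symbols equal $1$ outside a fixed finite subset of $U$.*

**Proof.** The sequences exist by (4) and the density of $\mathcal R^*(U)$ in $\mathcal O^*(U)$. The first limit follows from Corollary 2.6. On $U$ the functions $f_m,g_m$ have the same divisors as $f,g$, and these divisors are finite. The other claims now follow from the formula for the tame symbol. $\square$

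**Proof of Theorem 3.2.** The maps $\mathcal O(U)\to F_D$ and $\mathcal O(U)\to\mathcal O(Y)\to F_D$ are continuous and agree on $\mathcal R(U)$. So they are equal, which proves (i).

Lemma 3.3 with $\sigma=\{\cdot,\cdot\}_\infty$ and $d=\operatorname{ord}_\infty$ gives Weil's law $\prod_{x\in\mathbb P^1}\{f,g\}_x=1$. This is (ii) for $k=f\otimes g$ with $f,g\in F^*$. The general case follows from Lemma 3.4. $\square$

**Definition 3.5.** Let $H_1(U)$ be the abelian group generated by $\partial U$ with the single relation $\sum_DD=0$. Applying Theorem 3.2(ii) to $\lambda\otimes f$ with $|\lambda|>1$ shows that $\sum_D\deg_Df=0$ for $f\in\mathcal O^*(U)$. Hence for $\alpha=\sum_D\alpha_DD\in H_1(U)$ we may define
$$\deg_\alpha f=\sum_D\alpha_D\deg_Df\quad(f\in\mathcal O^*(U)),\qquad\{k\}_\alpha=\prod_D\{k\}_D^{\alpha_D}\quad(k\in K_2(U)).$$
The homomorphism $\deg_\alpha$ determines $\alpha$. Indeed, a rational function with divisor $x-x'$, where $x\in D$ and $x'\in D'$, is sent to $\alpha_D-\alpha_{D'}$.

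A non-constant holomorphic map $h:U\to Y$ of connected rational subdomains induces $h^*:\mathcal M(Y)\to\mathcal M(U)$. It carries $K_2(Y)$ into $K_2(U)$, because $\{h^*k\}_x$ is $\{k\}_{h(x)}$ raised to the local degree of $h$ at $x$.

**Theorem 3.6.** *Let $h:U\to Y$ be a holomorphic map of connected rational subdomains.*

*(i) There is a unique homomorphism $h_*:H_1(U)\to H_1(Y)$ such that $\deg_\alpha(f\circ h)=\deg_{h_*\alpha}f$ for all $\alpha\in H_1(U)$ and $f\in\mathcal O^*(Y)$.*

*(ii) If $h$ is non-constant, then $\{h^*k\}_\alpha=\{k\}_{h_*\alpha}$ for all $\alpha\in H_1(U)$ and $k\in K_2(Y)$.*

Thus $h_*$ is dual to the pull-back of units, which is the definition of the map $H_1(h)$ in [10]. Uniqueness shows that it is functorial.

**Proof.** Uniqueness follows from Definition 3.5. If $h$ is constant we take $h_*=0$, so assume that it is not.

Fix $D\in\partial U$. For $f\in F^*$ put $d(f)=\deg_D(h^*f)$. Put $n(y)=d(w-y)$ for $y\in\mathbb C$, and $n(\infty)=0$. Lemma 3.3 gives
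$$\{h^*f,h^*g\}_D=\prod_{y\in\mathbb P^1}\{f,g\}_y^{\,n(y)}\qquad(f,g\in F^*).$$

We claim that $n$ takes a constant value $n(E)$ on each $E\in\partial Y$. Let $t$ be a coordinate of $E$, let $y,y'\in E$, and put $u=(t-t(y))/(t-t(y'))$. The divisor of $u$ is $y-y'$, so $d(u)=n(y)-n(y')$. On $Y$ we have $|u-1|\le|t(y)-t(y')|<1$. Hence $|h^*u-1|_D\le\|h^*u-1\|<1$, and $d(u)=0$ by Corollary 2.6. This proves the claim, and so
$$\{h^*f,h^*g\}_D=\prod_{y\in Y}\{f,g\}_y^{\,n(y)}\prod_{E\in\partial Y}\{f,g\}_E^{\,n(E)}.\tag{5}$$

Formula (5) extends to all $f,g\in\mathcal M(Y)^*$. To see this, choose $f_m,g_m$ on $Y$ as in Lemma 3.4. The right side converges by that lemma. The left side converges because $h^*(f_m/f)$ and $h^*(g_m/g)$ tend to $1$ in $\mathcal O(U)$.

Put $h_*D=\sum_En(E)E$. For $k\in K_2(Y)$, formula (5) reads $\{h^*k\}_D=\{k\}_{h_*D}$. Taking $k=\lambda\otimes f$ with $|\lambda|>1$ gives $\deg_D(h^*f)=\deg_{h_*D}f$ for $f\in\mathcal O^*(Y)$. Summing over $D$, we see that the class $\sum_Dh_*D$ has degree zero on every unit, so it vanishes. Therefore $h_*$ is defined on $H_1(U)$, and both claims follow by linearity. $\square$

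## 4. Absolute value and field of definition

**Proposition 4.1.** *For every open disk $D$ and all $f,g\in F_D^*$ we have*
$$|\{f,g\}_D|=|f|_D^{\deg_Dg}\,|g|_D^{-\deg_Df}.$$

**Proof.** Both sides are continuous and bimultiplicative. So we may assume that $f\in F^*$ and that $g$ is a constant or a coordinate. For a constant both sides equal $|g|^{-\deg_Df}$. For a coordinate both equal $|f|_D$, by Lemma 2.4(ii). $\square$

**Remark 4.2.** The residue field of $F_D$ is the field of rational functions in the reduction $\bar z$ of a coordinate. If $\lambda\in\mathbb C^*$ and $|\lambda|=|f|_D$, then $\deg_Df$ is the order at $\bar z=0$ of the reduction of $f/\lambda$. For $f\in F^*$ this is read off from (1), and it extends to $F_D^*$ because both numbers are locally constant in $f$.

**Proposition 4.3.** *Let $L$ be a closed subfield of $\mathbb C$ and let $z$ be a coordinate of $D$. If $f,g\in F_D^*$ lie in the closure of $L(z)$, then $\{f,g\}_D\in L^*$.*

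**Proof.** By continuity and bimultiplicativity we may assume that each of $f,g$ is a constant or a monic irreducible polynomial in $L[z]$. The claim is clear if one of them is constant. If $f=g$, then $\{f,f\}_D=\{-1,f\}_D=\pm1$.

Otherwise $f$ and $g$ have no common root. Since $L$ is complete, the roots of $g$ all have the same absolute value, so $D$ contains all of them or none. Their contribution to $\{f,g\}_D$ is therefore either $1$ or the resultant $\prod_{g(x)=0}f(x)^{\operatorname{ord}_xg}$, which lies in $L^*$. The same argument applies to the roots of $f$. $\square$

## 5. The regulator of a Mumford curve

**Notation 5.1.** Let $L$ be a closed subfield of $\mathbb C$ and let $X$ be a Mumford curve over $L$. We fix a semistable model with totally degenerate special fibre: its components are projective lines over the residue field of $L$, and its nodes are rational. Let $K_2(X)\subseteq K_2(L(X))$ be the common kernel of the tame symbols at the points of $X(\mathbb C)$.

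Let $G$ be the graph whose vertices are the components of the special fibre. An oriented edge $e$ is a node together with one of the two components through it, called the origin $o(e)$. The opposite edge is $\bar e$. The group $\mathcal H(G,L^*)$ of harmonic cochains consists of the $L^*$-valued functions $\phi$ on oriented edges such that, for all $e$ and $v$,
$$\phi(e)\phi(\bar e)=1,\qquad\prod_{o(e)=v}\phi(e)=1.$$

Put $\nu=-\log|\cdot|$. Each component $v$ defines a valuation $\nu_v$ on $L(X)$ extending $\nu$. For $f\in L(X)^*$ and $o(e)=v$, choose $\lambda\in L^*$ with $\nu(\lambda)=\nu_v(f)$. We write $\operatorname{ord}_ef$ for the order at the node $e$ of the reduction of $f/\lambda$ on $v$.

**Notation 5.2.** As in 5.15 of [10], the construction starts from Mumford's uniformization ([9], [5], and [4], Chapter 5), which we use in the following form. There are an analytic open set $\Omega\subseteq\mathbb P^1$, a group $\Gamma\subset PGL_2(L)$ acting on it, and a local isomorphism $p:\Omega\to X$ over $L$ which identifies $X$ with $\Gamma\backslash\Omega$. The group $\Gamma$ acts freely on the universal covering tree $\mathcal T$ of $G$, with quotient $G$. Every oriented edge $e$ of $\mathcal T$ determines an open disk $D_e$ with an $L$-rational coordinate, and $\gamma D_e=D_{\gamma e}$ for $\gamma\in\Gamma$. Moreover:

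(a) For each vertex $v$ there is an $L$-rational function of degree one whose reduction identifies the component below $v$ with the projective line. The disks $D_e$ with $o(e)=v$ are the residue classes of the corresponding nodes. Their complement $\Omega_v$ lies in $\Omega$.

(b) If $e$ joins $v$ to $v'$, then the disks $D_{e'}$ with $o(e')\in\{v,v'\}$ and $e'\ne e,\bar e$ are disjoint. Their complement $\Omega_e$ lies in $\Omega$. It is the union of $\Omega_v$, $\Omega_{v'}$ and the open annulus between them.

**Theorem 5.3.** *For $k\in K_2(X)$ and an oriented edge $e$ of $\mathcal T$ put*
$$\{k\}(e)=\{p^*k|_{\Omega_{o(e)}}\}_{D_e}.$$

*(i) This value depends only on the image of $e$ in $G$, and $k\mapsto\{k\}$ is a homomorphism*
$$K_2(X)\to\mathcal H(G,L^*).$$

*(ii) If $k=\sum_if_i\otimes g_i$ and $e$ is an edge of $G$ with origin $v$, then*
$$\nu(\{k\}(e))=\sum_i\big(\nu_v(f_i)\operatorname{ord}_eg_i-\nu_v(g_i)\operatorname{ord}_ef_i\big).$$

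**Proof.** The value $\{k\}(e)$ is multiplicative in $k$. A function on $\Omega_v$ which is meromorphic over $L$ is a quotient of uniform limits of $L$-rational functions. Hence $\{k\}(e)\in L^*$ by Proposition 4.3.

The construction of Chapter 2 involves no preferred coordinate, so it commutes with Möbius transformations. Since $p\circ\gamma=p$, it follows that $\{k\}(\gamma e)=\{k\}(e)$ for $\gamma\in\Gamma$. Thus $\{k\}$ descends to $G$, and it suffices to check harmonicity on $\mathcal T$.

All tame symbols of $p^*k$ on $\Omega$ are trivial. Theorem 3.2(ii) for $\Omega_v$ therefore gives $\prod_{o(e)=v}\{k\}(e)=1$. If $e$ joins $v$ to $v'$, then the two parts of Theorem 3.2, applied to $\Omega_e$, give
$$\prod_{\substack{o(e')\in\{v,v'\}\\ e'\ne e,\bar e}}\{k\}(e')=1.$$
Dividing the product of the relations at $v$ and $v'$ by this one leaves $\{k\}(e)\{k\}(\bar e)=1$. This proves (i).

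For (ii), lift $e$ to $\mathcal T$. By (a) and Remark 4.2 we have $\nu_v(f)=-\log|p^*f|_{D_e}$ and $\operatorname{ord}_ef=\deg_{D_e}(p^*f)$. The formula is now Proposition 4.1. $\square$

**Remark 5.4.** This homomorphism is the regulator of [10]. There its value on $e$ is the measure of the set of ends through $e$, and that measure is defined to be $\{p^*k|_{\Omega_{o(e)}}\}_{D_e}$. Part (ii) is the comparison with the tame regulator in Theorem 5.13 of [10], since its right side is the order at $e$ of the generalized tame symbol of $k$ along $v$. The sign is forced by $\{\lambda,z\}_D=\lambda$. To match it, one has to use the inverse of the generalized tame symbol as printed in Definition 4.5 of the arXiv version of [10].
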